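\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{The approximation property can fail in the dual of every subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Banach space in which the dual of every infinite dimensional subspace fails the approximation property, and even the compact approximation property. More generally, given a separable Banach space $Z$ not containing $\ell_1$, we find a hereditarily indecomposable space $X$ such that every infinite dimensional subspace of $X$ maps onto every subspace of $Z$ by an operator whose adjoint has complemented range. This is a hereditary form of theorems of J. Lindenstrauss and of S. A. Argyros and A. Tolias. For a suitable choice of $Z$, the dual of every infinite dimensional subspace of $X$ contains complemented copies of all separable superreflexive spaces.
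\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mazur, every infinite dimensional Banach space contains a basic sequence. The failure of the approximation property, discovered by Enflo \cite{E}, can therefore always be removed by passing to a subspace. Often, however, the property is needed in the dual. For instance, Grothendieck showed that all compact operators defined on $Y$ are norm limits of finite rank operators exactly when $Y^*$ has the approximation property \cite[Theorem 1.e.5]{LT1}. This leads to the following question: \emph{does every infinite dimensional Banach space have an infinite dimensional subspace whose dual has the approximation property?} We have not located the question in print, and we know of no earlier answer to it.

For the classical theory we refer to \cite{LT1, LT2}. Banach spaces are real, subspaces are closed, and operators are linear and bounded. The known ways of placing a prescribed space inside a dual as a complemented subspace are conveniently described by the following notion.

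\begin{defi}
A Banach space $W$ is a \emph{locally split quotient} of a Banach space $Y$ if there are operators $Q:Y\to W$ and $P:Y^*\to W^*$ such that $PQ^*$ is the identity of $W^*$.
\end{defi}

In this situation $Q^*$ is an isomorphic embedding, so $Q$ is onto, and $Q^*P$ projects $Y^*$ onto a copy of $W^*$.

Lindenstrauss \cite{L}, extending work of James \cite{Ja1}, proved that every separable Banach space is a locally split quotient of a space with a basis. Together with Enflo's example, this produces a space with a basis whose dual fails the approximation property. Johnson \cite{Jo} found an $\ell_1$-sum of finite dimensional spaces whose dual contains a complemented copy of the dual of every separable space. Such an $\ell_1$-sum contains $\ell_1$, and $\ell_1^*=\ell_\infty$ has the approximation property.

An infinite dimensional space is \emph{hereditarily indecomposable} (HI) if none of its subspaces is a direct sum of two infinite dimensional subspaces \cite{GM}. Argyros and Tolias \cite{AT} proved that every separable space not containing $\ell_1$ is a locally split quotient of a separable HI space. Their method produces spaces saturated with reflexive subspaces (see the introduction of \cite{AAT}), so the conclusion is lost on passing to suitable subspaces.

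A counterexample to our question can contain neither $\ell_1$ nor a shrinking basic sequence. The first space of this kind is due to Gowers \cite{G1}, who reproduced the structure of the James tree space \cite{Ja2} inside every subspace. Argyros, Arvanitakis and Tolias \cite{AAT} developed this into a theory of hereditarily James tree spaces. These constructions make the dual of every infinite dimensional subspace nonseparable, which by itself is no obstruction to the approximation property.

Here we answer the question in the negative, by proving a hereditary form of the theorem of Argyros and Tolias. Given a separable space $Z$ not containing $\ell_1$, we construct an HI space $X$ with a basis such that \emph{every subspace of $Z$ is a locally split quotient of every infinite dimensional subspace of $X$} (Theorem \ref{main}). Choosing $Z$ suitably, no infinite dimensional subspace of $X$ has a dual with the compact approximation property (Theorem \ref{noAP}). We also determine all separable spaces which are locally split quotients of every infinite dimensional subspace of some space: they are the spaces not containing $\ell_1$ and the $\mathcal L_1$-spaces (Theorem \ref{char}).

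As an application, the dual of every infinite dimensional subspace of $X$ can be made to contain complemented copies of all separable superreflexive spaces (Corollary \ref{universal}). No separable space contains all these complementably, by a theorem of Johnson and Szankowski \cite{JS}.

Our norm is a version of the norm of Gowers' tree space, in the form presented in \cite{AAT}, in which the segments take values in $Z$ as in \cite{L}. The coding goes back to Maurey and Rosenthal \cite{MR}. The use of averages and exact pairs comes from \cite{Sc, GM, AD}, and the use of Schreier families adapted to the $\ell_1$-index of $Z$ from \cite{AT}. The main new step is Lemma \ref{band}. It transfers $\ell_1$-behaviour from the tree part of the norm to $\ell_2(Z)$, and takes the place of the probabilistic argument in \cite{G1}.

\section{Criterion for locally split quotients}

We write AP for the approximation property: the identity belongs to the closure of the finite rank operators for the topology of uniform convergence on compact sets. Replacing finite rank operators by compact ones defines the weaker compact approximation property (CAP). Both properties are isomorphic invariants and pass to complemented subspaces. Szankowski \cite{Sz} (see \cite[Theorem 1.g.4]{LT2}) showed that $\ell_p$ has a subspace without the CAP for each $1\leq p<2$. In particular, some separable reflexive space fails the CAP.

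Let $c_{00}$ be the space of finitely supported real sequences, with unit vectors $(e_n)$. For $x\in c_{00}$ and an interval $E\subseteq\N$, $Ex$ is the restriction of $x$ to $E$, and $\ran x$ is the smallest interval containing $\supp x$. For nonempty sets, $E<F$ means that every element of $E$ is smaller than every element of $F$, and $x<y$ means $\supp x<\supp y$. A \emph{block sequence} is a sequence $u_1<u_2<\cdots$ of nonzero vectors of $c_{00}$. A norm on $c_{00}$ is \emph{bimonotone} if $\|Ex\|\leq\|x\|$ for all $x$ and all intervals $E$. Linear spans are not closed unless we say so.

\begin{defi}\label{criterion}
Let $X$ be the completion of $c_{00}$ under a bimonotone norm, and let $W$ be a separable Banach space. Then $X$ satisfies the \emph{lifting criterion for $W$} if there are finite dimensional subspaces $W_1\subseteq W_2\subseteq\cdots$ with dense union in $W$ such that, for every block sequence $(u_i)$, there are an operator $G:X\to W$ and linear maps $R_k:W_k\to\spa\{u_i: i\geq k\}$ with
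\begin{enumerate}
\item $GR_kw=w$ for all $k$ and all $w\in W_k$;
\item $\sup_k\|R_k\|<\infty$.
\end{enumerate}
\end{defi}

\begin{lem}\label{split}
If $X$ satisfies the lifting criterion for $W$, then $W$ is a locally split quotient of every infinite dimensional subspace $Y$ of $X$.
\end{lem}

\begin{proof}
By the usual gliding hump argument there are a normalized block sequence $(u_i)$ and vectors $y_i\in Y$ with $\|y_i-u_i\|\leq 2^{-i}$. Let $A:\spa\{u_i\}\to Y$ be the linear map with $Au_i=y_i$. Since the norm is bimonotone,
$$\|Au-u\|\leq 2^{1-k}\|u\|\qquad (u\in\spa\{u_i:i\geq k\}).$$
Take $G$ and $(R_k)$ from Definition \ref{criterion}, and put $\lambda=\sup_k\|R_k\|$, $Q=G|_Y$ and $S_k=AR_k:W_k\to Y$. Then $\limsup_k\|S_k\|\leq\lambda$, and $QS_kw\to w$ for every $w\in\bigcup_kW_k$. Fix a free ultrafilter $\mathcal U$ on $\N$. The formula
$$(Py^*)(w)=\lim_{k\to\mathcal U}y^*(S_kw)\qquad \Big(y^*\in Y^*,\ w\in\bigcup_kW_k\Big)$$
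defines an operator $P:Y^*\to W^*$ of norm at most $\lambda$, and $PQ^*w^*=w^*$ for all $w^*\in W^*$.
\end{proof}

\section{The space $X_Z$}

A family $\cF$ of finite subsets of $\N$ is called \emph{regular} if it contains all singletons, is closed under taking subsets, is compact in $2^\N$, and is \emph{spreading}: if $\{p_1<\dots<p_n\}\in\cF$, $q_1<\dots<q_n$ and $q_i\geq p_i$, then $\{q_1,\dots,q_n\}\in\cF$. If $\cF$ and $\cG$ are regular, then so are $\cF\cup\cG$ and
$$\cF[\cG]=\Big\{\bigcup_{q=1}^nF_q\,:\,n\geq0,\ F_1<\dots<F_n\text{ in }\cG,\ \{\min F_q:q\leq n\}\in\cF\Big\};$$
see \cite{OTW}. We put $\cF^{(1)}=\cF$ and $\cF^{(h+1)}=\cF[\cF^{(h)}]$. Ordered by end extension, a regular family is a well founded tree. The Schreier families of Alspach and Argyros \cite{AA} are regular, and their ranks are unbounded in $\omega_1$.

An \emph{$\cF$-blocking} of a sequence $(x_i)$ in a vector space is an infinite sequence of the form
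$$y_q=\sum_{i\in F_q}a_ix_i,\qquad F_1<F_2<\cdots\text{ in }\cF,\qquad \sum_{i\in F_q}|a_i|=1.$$
We shall use two consequences of the spreading property. First, since $\min F_q\geq q$, an $\cF$-blocking of a $\cG$-blocking is an $\cF[\cG]$-blocking. Second, to find an $\cF$-blocking whose terms have a given property, it is enough to find one such term for each tail $(x_{n+i})_i$, because $F\in\cF$ implies $F+n\in\cF$.

The first lemma is a form of the countability of Bourgain's $\ell_1$-index \cite{B}.

\begin{lem}\label{index}
Let $V$ be a separable Banach space not containing $\ell_1$, and let $\varepsilon>0$. There is a regular family $\cF$ such that every sequence in the unit ball of $V$ has an $\cF$-blocking whose terms have norm less than $\varepsilon$.
\end{lem}

\begin{proof}
Let $D$ be a countable dense subset of the unit ball. The finite sequences $(d_i)$ in $D$ which satisfy $\|\sum a_id_i\|\geq\frac\varepsilon2\sum|a_i|$ for all scalars form a countable tree $T$. It has no infinite branch, so its rank is countable. Let $\cF$ be a regular family of larger rank.

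Suppose that a sequence $(v_i)$ in the unit ball satisfies $\|\sum_{i\in F}a_iv_i\|\geq\varepsilon\sum_{i\in F}|a_i|$ for all $F\in\cF$ and all scalars. Choose $d_i\in D$ with $\|d_i-v_i\|\leq\varepsilon/2$. Then $F\mapsto(d_i)_{i\in F}$ is a strictly monotone map from $\cF$ into $T$, contrary to the choice of $\cF$. Applying this to tails gives the blocking.
\end{proof}

\begin{lem}\label{thin}
For every regular family $\cG$ and every $\eta>0$ there is a regular family $\cH(\cG,\eta)$ with the following property. Given integers $p_1<p_2<\cdots$, there are $F_1<F_2<\cdots$ in $\cH(\cG,\eta)$ and numbers $b_i\geq0$ such that, for all $q$,
$$\sum_{i\in F_q}b_i=1\qquad\text{and}\qquad\sum_{i\in F_q,\ p_i\in A}b_i\leq\eta\quad\text{for every }A\in\cG.$$
\end{lem}

\begin{proof}
As $\cG$ is a countable compact space, $C(\cG)$ has separable dual. Let $\cH(\cG,\eta)$ be given by Lemma \ref{index} for $C(\cG)$ and $\varepsilon=\eta/2$. Let $v_i$ be the indicator function of $\{A\in\cG:p_i\in A\}$, and let $\sum_{i\in F_q}a_iv_i$ be the resulting blocking. For $A\in\cG$, evaluate its $q$-th term at the two sets $\{p_i\in A: i\in F_q,\ \pm a_i>0\}$, which belong to $\cG$. This shows that $b_i=|a_i|$ has the required property.
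\end{proof}

From now until the end of Section \ref{lifting} we fix a nonzero separable Banach space $Z$ not containing $\ell_1$. By Rosenthal's theorem \cite{R}, every bounded sequence in $\ell_2(Z)$ has a subsequence which is weakly Cauchy in each coordinate, and hence weakly Cauchy. So $\ell_2(Z)$ does not contain $\ell_1$. Let $\cS_0$ be given by Lemma \ref{index} for $\ell_2(Z)$ and $\varepsilon=1/10$. Let $\cS$ be the regular family of unions of at most three successive members of $\cS_0$.

Put $\delta=1/450$, $m_1=8$ and $m_{j+1}=m_j^2$. Thus
\begin{equation}\label{weights}
\sum_{k\geq j}\frac1{m_k}\leq\frac2{m_j}\leq\frac14\qquad(j\geq1).
\end{equation}
Choose integers $h_j$ with $(1-\delta)^{h_j}\leq m_j^{-2}$; then also $2^{-h_j}\leq m_j^{-2}$. Let $\cF_0$ consist of the sets with at most one element, and define recursively
$$\cH_j=\cH(\cF_{j-1},1/m_j),\qquad \cF_j=\cF_{j-1}\cup\cH_j^{(h_j)}\big[\cS^{(h_j)}\big]\qquad(j\geq1).$$
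Observe that $\cH_j^{(h_j)}\subseteq\cF_j$, since $\cS^{(h_j)}$ contains the singletons.

Let $\mathcal D$ be the countable set of nonzero finitely supported functionals on $c_{00}$ with rational coefficients, and let $(z_n)$ be a dense sequence in the unit sphere of $Z$. Fix an injection
$$\sigma:\N\times\mathcal D\times\N\to\N\qquad\text{with}\qquad\sigma(i,f,n)>i.$$
If $j=\sigma(i,f,n)$, we call $i$ the \emph{parent} of $j$, and we put $\phi(j)=f$ and $\zeta(j)=z_n$. If $j$ is not in the range of $\sigma$, it has no parent and we put $\zeta(j)=z_1$. The \emph{ancestors} of $j$ are its parent, the parent of its parent, and so on.

Let $\mathcal N$ be the set of bimonotone norms $\nu$ on $c_{00}$ with $\|x\|_\infty\leq\nu(x)\leq\|x\|_1$. For $\nu\in\mathcal N$ and $j\geq0$ put
$$|x|_j=\sup\Big\{\sum_{i=1}^n\nu(E_ix)\,:\,E_1<\dots<E_n\text{ intervals},\ \{\min E_i:i\leq n\}\in\cF_j\Big\}.$$
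These are bimonotone norms, and $\nu(x)=|x|_0\leq|x|_1\leq\dots\leq\|x\|_1$. For $j\geq1$ let
$$K_j=\{f\in\mathcal D\,:\,|f(x)|\leq|x|_j/m_j\text{ for all }x\in c_{00}\}.$$
A nonzero restriction of a member of $K_j$ to an interval is again in $K_j$. By the Hahn--Banach theorem and rational approximation,
\begin{equation}\label{norming}
|x|_j/m_j=\sup\{f(x)\,:\,f\in K_j,\ \supp f\subseteq\ran x\}\qquad(x\neq0).
\end{equation}

\begin{defi}
A \emph{segment} is a finite sequence $s=(j_l,g_l)_{l=1}^p$ such that
\begin{enumerate}
\item $g_l\in K_{j_l}$ for all $l$, and $g_1<g_2<\dots<g_p$;
\item $j_l$ is the parent of $j_{l+1}$ for $1\leq l<p$;
\item $g_l=\phi(j_{l+1})$ for $1<l<p$.
\end{enumerate}
Its set of \emph{indices} is $\ind s=\{j_1<\dots<j_p\}$, and its value at $x\in c_{00}$ is
$$s(x)=\sum_{l=1}^pg_l(x)\,\zeta(j_l)\in Z.$$
The empty segment is allowed and has value $0$.
\end{defi}

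So the indices of a segment determine all its functionals except the first and the last. If $A\subseteq\N$ is an interval, the terms of $s$ with index in $A$ form a segment $s|_A$. A \emph{disjoint family} is a finite set of segments with pairwise disjoint index sets. For an interval $A$, define the seminorm
$$N_A(x)=\sup\Big\{\Big(\sum_{s\in\cT}\|s|_A(x)\|^2\Big)^{1/2}\,:\,\cT\text{ a disjoint family}\Big\}.$$
If the interval $A$ is the disjoint union of two intervals $A'$ and $A''$, then
\begin{equation}\label{subadd}
N_A(x)\leq N_{A'}(x)+N_{A''}(x),\qquad\text{and always}\qquad N_A(x)\leq\sum_{j\in A}\frac{|x|_j}{m_j}.
\end{equation}

\begin{pro}
There is a norm $\|\cdot\|\in\mathcal N$ such that, when the objects above are defined from $\nu=\|\cdot\|$,
\begin{equation}\label{implicit}
\|x\|=\max\{\|x\|_\infty,\,N_\N(x)\}\qquad(x\in c_{00}).
\end{equation}
\end{pro}

\begin{proof}
For $\nu\in\mathcal N$, let $\Phi(\nu)$ be the right hand side of \eqref{implicit}. By \eqref{weights} and \eqref{subadd} it is a norm between $\|\cdot\|_\infty$ and $\|\cdot\|_1$. Let $s=(j_l,g_l)$ be a segment and $E$ an interval. The $l$ for which $Eg_l\neq0$ are consecutive, and $Eg_l=g_l$ for all of them except perhaps the first and the last. Hence the corresponding pairs $(j_l,Eg_l)$ form a segment $s'$, with $\ind s'\subseteq\ind s$ and $s'(x)=s(Ex)$. It follows that $\Phi(\nu)$ is bimonotone, so $\Phi$ maps $\mathcal N$ into itself.

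Increasing $\nu$ enlarges each $K_j$, so $\Phi$ preserves order. The set $\mathcal N$ has a least element and is closed under pointwise suprema of nonempty subsets, so it is a complete lattice. By Tarski's theorem \cite{T}, $\Phi$ has a fixed point.
\end{proof}

We fix such a norm, and let $X_Z$ be the completion of $c_{00}$. The unit vectors are a basis of $X_Z$. Segments of length one and \eqref{norming} give the first inequality below. The second follows from \eqref{weights}, \eqref{subadd} and \eqref{implicit}:
\begin{gather}
|x|_j\leq m_j\|x\|\qquad(j\geq1),\label{lower}\\
\|x\|\leq\max\big\{\|x\|_\infty,\ \tfrac14|x|_n+N_{(n,\infty)}(x)\big\}\qquad(n\geq0).\label{upper}
\end{gather}
If $(x_i)$ is a normalized block sequence, then $\min\ran x_i\geq i$. Testing with the intervals $\ran x_i$ therefore gives
\begin{equation}\label{admissible}
\Big|\sum_{i\in F}a_ix_i\Big|_j\geq\sum_{i\in F}|a_i|\qquad(F\in\cF_j).
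\end{equation}

\begin{obs}\label{tree}
Suppose that two segments $s$ and $t$ have a common index $j$, that $n<j$, and that each of them has an index which is at most $n$. Then $s|_{(n,j)}=t|_{(n,j)}$.
\end{obs}

\begin{proof}
In both segments the indices lying in $(n,j)$ are exactly the ancestors of $j$ in that interval. None of them is first or last in either segment. The functional attached to such an index is thus the value of $\phi$ at the next index on the path to $j$.
\end{proof}

\section{The space $X_Z$ satisfies the lifting criterion}\label{lifting}

The two terms in \eqref{upper} are controlled by different means. The term $|x|_n$ is reduced by averaging.

\begin{lem}\label{average}
Let $j\geq1$ and let $I_1<I_2<\cdots$ be finite intervals. There are $F_1<F_2<\cdots$ in $\cH_j$ and numbers $0\leq b_i\leq1/m_j$, with $\sum_{i\in F_q}b_i=1$, such that
$$\Big|\sum_{i\in F_q}b_iy_i\Big|_{j-1}\leq2M$$
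for all $q$, whenever $\supp y_i\subseteq I_i$ and $\|y_i\|\leq M$ for all $i$.
\end{lem}

\begin{proof}
Apply Lemma \ref{thin} with $\cG=\cF_{j-1}$, $\eta=1/m_j$ and $p_i=\max I_i$. Singletons belong to $\cG$, so $b_i\leq1/m_j$.

Let $E_1<\dots<E_n$ be intervals whose minima form a set in $\cF_{j-1}$. Let $L$ be the set of those $i\in F_q$ for which $I_i$ meets at least two of them. Each such $I_i$ contains one of the minima. Hence $\{p_i:i\in L\}\in\cF_{j-1}$, and $\sum_{i\in L}b_i\leq1/m_j$. The sum $\sum_k\|E_ky_i\|$ is at most $M$ if $i\notin L$. By \eqref{lower}, it is at most $|y_i|_j\leq m_jM$ if $i\in L$. Multiplying by $b_i$ and adding gives the result.
\end{proof}

\begin{lem}\label{flat}
For every $k\geq0$, the span of every block sequence $(u_i)$ contains a vector $x$ with $\|x\|=1$ and $|x|_k\leq4$.
\end{lem}

\begin{proof}
Otherwise $\|x\|\leq|x|_k/4$ on the span. Put $j=k+1$. By Lemma \ref{average}, every block sequence in the span which is bounded by $M$ then has an $\cH_j$-blocking bounded by $M/2$. Normalize $(u_i)$ and apply this $h_j$ times. We obtain a term $y$ of an $\cF_j$-blocking of $(u_i)$ with $\|y\|\leq2^{-h_j}<1/m_j$. But \eqref{lower} and \eqref{admissible} give $\|y\|\geq1/m_j$.
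\end{proof}

We turn to the term $N_{(n,\infty)}$. Let $J_1<J_2<\cdots$ be finite intervals, and let $x_i\in c_{00}$ satisfy $\|x_i\|\leq1$. For a segment $s$ and $a=(a_i)\in c_{00}$ put
\begin{equation}\label{bandnorm}
s[a]=\sum_ia_i\,s|_{J_i}(x_i),\qquad [a]=\sup\Big\{\Big(\sum_{s\in\cT}\|s[a]\|^2\Big)^{1/2}:\cT\text{ a disjoint family}\Big\}.
\end{equation}
This seminorm records only the action on each $x_i$ of the indices in $J_i$, and $[e_i]\leq1$. The next lemma is the only estimate in which the choice of $\cS_0$, and hence the hypothesis on $Z$, is used. The idea is that if three successive vectors almost add up in this seminorm, then the two outer ones already determine the segments which norm the middle one.

\begin{lem}\label{band}
Let $M>0$ and let $(a^q)$ be a block sequence with $[a^q]\leq M$ for all $q$. Then $(a^q)$ has an $\cS$-blocking whose terms $a$ satisfy $[a]\leq(1-\delta)M$.
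\end{lem}

\begin{proof}
We may take $M=1$, and it suffices to find one term. Suppose on the contrary that
\begin{equation}\label{ell1}
\Big[\sum_{q\in F}\lambda_qa^q\Big]>1-\delta\qquad\text{whenever }F\in\cS\text{ and }\sum_{q\in F}|\lambda_q|=1.
\end{equation}
Let $B_q$ be the smallest interval containing $J_i$ for all $i\in\supp a^q$, so that $B_1<B_2<\cdots$. We say that $s$ \emph{meets} $B_q$ if $\ind s\cap B_q\neq\emptyset$. The vector $s[a^q]$ depends only on $s|_{B_q}$, vanishes if $s$ does not meet $B_q$, and lies in the finite dimensional space $Z_q=\spa\zeta(B_q)$. In particular,
\begin{equation}\label{local}
\sum_{s\in\cT}\|s[a^q]\|^2\leq1\quad\text{if the sets }\ind s\cap B_q\ (s\in\cT)\text{ are pairwise disjoint}.
\end{equation}

\medskip

STEP 1: Families which norm $a^1$ and $a^n$.

Let $n\geq2$. By \eqref{ell1} there is a disjoint family on which the vectors $\alpha'=(\|r[a^1]\|)_r$ and $\gamma'=(\|r[a^n]\|)_r$ satisfy $\|\alpha'+\gamma'\|_2>2(1-\delta)$. Both vectors lie in the Euclidean unit ball. Hence $\|\gamma'\|_2>1-2\delta$ and, by the parallelogram law, $\|\alpha'-\gamma'\|_2^2\leq8\delta$.

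Let $\cR_n$ consist of the members of this family which meet both $B_1$ and $B_n$. On every other member $\alpha'$ or $\gamma'$ vanishes, so that $\gamma'\leq|\alpha'-\gamma'|$ there. Therefore
\begin{equation}\label{mass}
\sum_{r\in\cR_n}\|r[a^n]\|^2\geq(1-2\delta)^2-8\delta\geq1-12\delta.
\end{equation}

\medskip

STEP 2: A middle vector which is small on $\cR_n$.

The family $\cR_n$ has at most $d=|B_1|$ members. Enumerate it, and let $v_q^n\in Z_q^d\subseteq\ell_2(Z)$ be the list $(r[a^q])_{r\in\cR_n}$ completed with zeros. Then $\|v^n_q\|\leq1$. Since $Z_q$ is finite dimensional, there is a subsequence of the integers $n$ along which $v_q^n$ converges in norm, for every $q$, to some $v_q$.

By the choice of $\cS_0$, there are $F\in\cS_0$ with $\min F\geq2$ and scalars with $\sum_{q\in F}|\lambda_q|=1$ such that $\|\sum_{q\in F}\lambda_qv_q\|<1/10$. Put $b=\sum_{q\in F}\lambda_qa^q$. Then $[b]\leq1$, and we can fix $n>\max F$ such that
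\begin{equation}\label{small}
\Big(\sum_{r\in\cR_n}\|r[b]\|^2\Big)^{1/2}<\frac1{10}.
\end{equation}

\medskip

STEP 3: Comparison with a family which norms $a^1+b+a^n$.

The set $\{1\}\cup F\cup\{n\}$ belongs to $\cS$. By \eqref{ell1} there is a disjoint family $\cT$ for which
$$\alpha=(\|t[a^1]\|)_{t\in\cT},\qquad\beta=(\|t[b]\|)_{t\in\cT},\qquad\gamma=(\|t[a^n]\|)_{t\in\cT}$$
satisfy $\|\alpha+\beta+\gamma\|_2>3(1-\delta)$. These three vectors lie in the Euclidean unit ball. Hence $\|\beta\|_2>1-3\delta$, and
\begin{equation}\label{close}
\|\alpha-\beta\|_2^2+\|\beta-\gamma\|_2^2\leq3\big(\|\alpha\|_2^2+\|\beta\|_2^2+\|\gamma\|_2^2\big)-\|\alpha+\beta+\gamma\|_2^2\leq18\delta=\frac1{25}.
\end{equation}
We divide $\cT$ into three parts. Let $\cT_0$ consist of the segments which fail to meet at least one of $B_1$ and $B_n$. Let $\cT_1$ consist of the segments outside $\cT_0$ which share an index in $B_n$ with a member of $\cR_n$. Let $\cT_2$ be the rest.

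At each member of $\cT_0$ either $\alpha$ or $\gamma$ vanishes. So \eqref{close} gives $\|\beta|_{\cT_0}\|_2\leq1/5$.

For $t\in\cT_1$, choose $r(t)\in\cR_n$ sharing with $t$ an index $j\in B_n$. Both segments meet $B_1$, so by Remark \ref{tree} they agree on the interval $(\max B_1,j)$. This interval contains $B_q$ for every $q\in F$, whence $t[b]=r(t)[b]$. Moreover, the least index of $r(t)$ in $B_n$ is either $j$ or lies in that interval, so it is an index of $t$. As $\cT$ is a disjoint family, the map $t\mapsto r(t)$ is injective. By \eqref{small}, $\|\beta|_{\cT_1}\|_2\leq1/10$.

Finally, the members of $\cT_2$ and of $\cR_n$, taken together, have pairwise disjoint index sets inside $B_n$. By \eqref{local} and \eqref{mass}, $\|\gamma|_{\cT_2}\|_2^2\leq12\delta\leq1/25$. By \eqref{close}, $\|\beta|_{\cT_2}\|_2\leq2/5$.

Altogether $\|\beta\|_2\leq7/10<1-3\delta$, a contradiction.
\end{proof}

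We can now produce, in every block subspace, a vector which is essentially seen by one prescribed index. Put $C=50$.

\begin{pro}\label{exact}
For every $j\geq1$ and every block sequence $(u_i)$ there are $x\in\spa\{u_i\}$ and $f\in K_j$ such that
$$\supp f\subseteq\ran x,\qquad f(x)=1,\qquad\|x\|\leq|x|_{j-1}\leq C,\qquad N_{(j,\infty)}(x)\leq C/m_j.$$
\end{pro}

\begin{proof}
Using Lemma \ref{flat} on tails of $(u_i)$, choose recursively a normalized block sequence $(x_i)$ in $\spa\{u_i\}$ and integers $j=k_0<k_1<\cdots$ such that
$$|x_i|_{k_{i-1}}\leq4\qquad\text{and}\qquad\sum_{k>k_i}\frac{\|x_i\|_1}{m_k}\leq\frac1{m_j^2}.$$
Put $J_i=(k_{i-1},k_i]$ and consider the seminorm \eqref{bandnorm}. By \eqref{weights} and \eqref{subadd},
$$N_{(j,k_{i-1}]}(x_i)+N_{(k_i,\infty)}(x_i)\leq\frac8{m_{j+1}}+\frac1{m_j^2}=\frac9{m_j^2}.$$
Hence, by Minkowski's inequality,
$$N_{(j,\infty)}\Big(\sum_ia_ix_i\Big)\leq[a]+\frac9{m_j^2}\|a\|_1\qquad(a\in c_{00}).$$
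Apply Lemma \ref{band} $h_j$ times, starting from the unit vectors. This gives an $\cS^{(h_j)}$-blocking of $(x_i)$ whose terms $y$ satisfy
\begin{equation}\label{three}
\|y\|\leq1,\qquad|y|_j\leq4,\qquad N_{(j,\infty)}(y)\leq10/m_j^2.
\end{equation}
The first two bounds are inherited from the $x_i$. All three are preserved by convex combinations.

Consider any block sequence whose terms satisfy \eqref{three} and have norm at most $M$. Lemma \ref{average} gives an $\cH_j$-blocking of it whose terms $y$ satisfy \eqref{three}, $|y|_{j-1}\leq2M$ and $\|y\|_\infty\leq1/m_j$. By \eqref{upper} with $n=j-1$, and \eqref{subadd},
$$\|y\|\leq\frac M2+\frac4{m_j}+\frac{10}{m_j^2}\leq\frac M2+\frac6{m_j}.$$
After $h$ such steps the norms are at most $2^{-h}+12/m_j$. After $h_j$ steps we thus have a term $y$ of an $\cF_j$-blocking of $(x_i)$ which satisfies \eqref{three} and
$$|y|_{j-1}\leq2\big(2^{1-h_j}+12/m_j\big)\leq25/m_j.$$
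By \eqref{admissible}, $|y|_j\geq1$. By \eqref{norming} there is $f\in K_j$ supported in $\ran y$ with $f(y)\geq1/(2m_j)$. The vector $x=y/f(y)$ is as required.
\end{proof}

\begin{teo}\label{satisfies}
The space $X_Z$ satisfies the lifting criterion for every subspace $W$ of $Z$, with $\|G\|\leq2$ and $\|R_k\|\leq3$.
\end{teo}

\begin{proof}
We may assume $W\neq\{0\}$. Choose nonzero finite dimensional subspaces $W_1\subseteq W_2\subseteq\cdots$ with dense union in $W$, and an Auerbach basis in each of them. Let $(w_l)_{l\geq1}$ be obtained by writing these bases one after another, in an order in which the basis of each $W_k$ occurs infinitely often. Choose $n_l$ with $\|z_{n_l}-w_l\|\leq2^{-l}$.

Let $(u_i)$ be a block sequence. Put $j_1=\sigma(1,e_1^*,n_1)$. Given $j_l$, apply Proposition \ref{exact} to $j_l$ and a tail of $(u_i)$ to get a pair $(x_l,f_l)$, with $x_{l-1}<x_l$ if $l>1$. Then put
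$$j_{l+1}=\sigma(j_l,f_l,n_{l+1}).$$
Each $(j_l,f_l)_{l=1}^p$ is a segment, and $\zeta(j_l)=z_{n_l}$. Also $|f_l(x)|\leq\|x\|$ by \eqref{lower}. Therefore
$$Gx=\sum_lf_l(x)w_l\qquad(x\in c_{00})$$
extends to an operator $G:X_Z\to W$ with $\|G\|\leq1+\sum_l2^{-l}=2$. Clearly $Gx_l=w_l$.

\medskip

STEP 1: An upper estimate on the span of $(x_l)$.

For $a\in c_{00}$ put
$$V(a)=\sup\Big(\sum_I\Big\|\sum_{l\in I}a_lw_l\Big\|^2\Big)^{1/2},$$
where the supremum is over finite families of pairwise disjoint intervals $I$. Let $n\geq1$, and suppose that $j_l>n$ whenever $a_l\neq0$. We claim that
\begin{equation}\label{james}
N_{(n,\infty)}\Big(\sum_la_lx_l\Big)\leq V(a)+\|a\|_\infty+2C\|a\|_2+\frac{3C}{m_{n+1}}\|a\|_1.
\end{equation}
If $j_l>n$, then Proposition \ref{exact}, \eqref{weights} and \eqref{subadd} give
$$N_{(n,j_l)}(x_l)+N_{(j_l,\infty)}(x_l)\leq\frac{2C}{m_{n+1}}+\frac C{m_{j_l}}\leq\frac{3C}{m_{n+1}}.$$
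This accounts for the last term of \eqref{james}. It remains to estimate, for a disjoint family $\cT$, the vectors
$$D(s)=\sum_la_l\,s|_{\{j_l\}}(x_l)\qquad(s\in\cT).$$
Since $j_l$ is the parent of $j_{l+1}$, the set $\{l:j_l\in\ind s\}$ is either empty, in which case $D(s)=0$, or an interval $[p,q]$. For $p<l<q$ the functional of $s$ with index $j_l$ is $\phi(j_{l+1})=f_l$, which has value $1$ at $x_l$. For $l=p$ and $l=q$ its value at $x_l$ is at most $\|x_l\|\leq C$ in modulus. Hence
$$\|D(s)\|\leq\Big\|\sum_{p<l<q}a_lw_l\Big\|+\sum_{p<l<q}2^{-l}|a_l|+C(|a_p|+|a_q|).$$
The intervals $[p,q]$ belonging to different members of $\cT$ are disjoint. Minkowski's inequality now gives \eqref{james}.

\medskip

STEP 2: Right inverses of $G$ on $W_k$.

Fix $k$ and let $d=\dim W_k$. Choose $n\geq 1$ so large that $\eta=1/m_{n+1}$ satisfies
\begin{equation}\label{eta}
d\sqrt{2\eta}+\eta+2C\sqrt{\eta d}+3C\eta d\leq\tfrac14.
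\end{equation}
Let $L_1<L_2<\cdots$ be intervals on each of which $(w_l)$ lists the chosen basis of $W_k$. Discarding finitely many, we may assume that $j_l>n$ and $x_l\in\spa\{u_i:i\geq k\}$ for all $l\in\bigcup_qL_q$. For $w\in W_k$ write $w=\sum_{l\in L_q}\alpha_l(w)w_l$, so that $|\alpha_l(w)|\leq\|w\|$, and put
$$T_qw=\sum_{l\in L_q}\alpha_l(w)x_l.$$
Then $GT_qw=w$ and $\|T_q\|\leq Cd$.

Let $T=\sum_qb_qT_q$ be a finite convex combination with all $b_q\leq\eta$, and let $\|w\|\leq1$. Then $Tw=\sum_la_lx_l$, where $a_l=b_q\alpha_l(w)$ for $l\in L_q$ and $a_l=0$ for all other $l$. Thus
$$\|a\|_\infty\leq\eta,\qquad\|a\|_1\leq d,\qquad\|a\|_2\leq\sqrt{\eta d}.$$
For an interval $I$, the sum $\sum_{l\in I}a_lw_l$ equals $(\sum_{L_q\subseteq I}b_q)w$ plus the contribution of at most two intervals $L_q$ which are only partly contained in $I$. Let $\rho_I$ be the sum of the corresponding $|a_l|$, $l\in I$. Then $\rho_I\leq2d\eta$, and $\sum_I\rho_I\leq d$ for pairwise disjoint intervals $I$. It follows that $V(a)\leq1+d\sqrt{2\eta}$. By \eqref{james} and \eqref{eta},
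\begin{equation}\label{high}
N_{(n,\infty)}(Tw)\leq\tfrac54,\qquad\text{and also}\qquad\|Tw\|_\infty\leq C\eta\leq1.
\end{equation}

\medskip

STEP 3: Reducing the norm.

Suppose that $(T_i')$ is a sequence of convex combinations of successive finite groups of the $T_q$, and that $\|T_i'\|\leq M$ for all $i$. The ranges of the $T'_i$ are supported in successive finite intervals. Apply Lemma \ref{average} to these intervals, with $j=n+1$. Its coefficients depend only on the intervals, so it gives a new sequence $(T_i'')$ of the same kind, with $|T_i''w|_n\leq2M\|w\|$ for all $w\in W_k$. The coefficients of $T_i''$ with respect to $(T_q)$ are at most $\eta$. By \eqref{upper} and \eqref{high},
$$\|T_i''\|\leq\frac M2+\frac54.$$
We start from $(T_q)$ and $M=Cd$. Under iteration these bounds converge to $5/2$. After finitely many steps we therefore obtain a convex combination $R_k$ of the $T_q$ with $\|R_k\|\leq3$. It maps $W_k$ into $\spa\{u_i:i\geq k\}$, and $GR_kw=w$ for all $w\in W_k$.
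\end{proof}

\section{Duals of subspaces}

We first answer the question of the Introduction.

\begin{teo}\label{noAP}
There is an infinite dimensional Banach space $X$ with a basis such that $Y^*$ fails the CAP, and hence the AP, for every infinite dimensional subspace $Y$ of $X$.
\end{teo}

\begin{proof}
Let $V$ be a separable reflexive space without the CAP, and take $X=X_Z$ for $Z=V^*$. By Theorem \ref{satisfies} and Lemma \ref{split}, every such $Y^*$ has a complemented subspace isomorphic to $Z^*=V$.
\end{proof}

\begin{obs}
Let $X$ be as in Theorem \ref{noAP} and let $Y$ be an infinite dimensional subspace of $X$. Then $Y$ is the domain of a compact operator which is not a norm limit of finite rank operators. Also, for every $\lambda\geq1$, $Y$ has an equivalent norm without the $\lambda$-bounded approximation property.
\end{obs}

\begin{proof}
The first assertion follows from the theorem of Grothendieck quoted in the Introduction. For the second, Figiel and Johnson \cite{FJ} proved that if $Y$ has the $\lambda$-bounded approximation property in every equivalent norm, with $\lambda$ fixed, then $Y^*$ has the bounded approximation property.
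\end{proof}

The general result is the following.

\begin{teo}\label{main}
Let $Z$ be a separable Banach space not containing $\ell_1$. There is an HI space $X$ with a basis such that every subspace of $Z$ is a locally split quotient of every infinite dimensional subspace of $X$.
\end{teo}

\begin{proof}
Let $V$ be as in the proof of Theorem \ref{noAP}, and put $Z'=Z\oplus V^*$. By Rosenthal's theorem, $Z'$ does not contain $\ell_1$. By Theorem \ref{satisfies} and Lemma \ref{split}, every subspace of $Z'$ is a locally split quotient of every infinite dimensional subspace of $X_{Z'}$. In particular, none of the latter has a dual with the AP.

By a theorem of James \cite[Theorem 1.c.9]{LT1}, an unconditional basic sequence either is shrinking or spans a space containing $\ell_1$. Each alternative gives an infinite dimensional subspace whose dual has the AP. So $X_{Z'}$ contains no unconditional basic sequence, and by Gowers' dichotomy \cite{G2} it contains an HI subspace. Let $X$ be the closed span of a basic sequence in that subspace.
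\end{proof}

Since one space $X$ serves all subspaces of $Z$, universal spaces for embeddings give universal spaces for complemented embeddings.

\begin{cor}\label{universal}
There is an HI space $X$ with a basis such that, for every infinite dimensional subspace $Y$ of $X$, every separable superreflexive space is isomorphic to a complemented subspace of $Y^*$.
\end{cor}

\begin{proof}
Odell and Schlumprecht \cite{OS} constructed a separable reflexive space $Z$ containing an isomorphic copy of every separable superreflexive space. Apply Theorem \ref{main} to $Z$. If $U$ is separable and superreflexive, then so is $U^*$. Hence $U^*$ is isomorphic to a subspace $W$ of $Z$, and $U\simeq W^*$ embeds complementably in $Y^*$.
\end{proof}

\begin{obs}
Dodos and Ferenczi \cite{DF} showed that, for each countable ordinal $\xi$, some space with separable dual contains copies of all separable spaces of Szlenk index at most $\xi$. Taking it as $Z$, we get an HI space in which the dual of every infinite dimensional subspace contains complemented copies of the duals of all these spaces.
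\end{obs}

The hypothesis on $\ell_1$ is necessary, apart from one classical exception. We use the theorem of Lindenstrauss and Rosenthal \cite{LR} that $W$ is an $\mathcal L_1$-space if and only if $W^*$ is injective.

\begin{teo}\label{char}
For a separable Banach space $W$ the following are equivalent.
\begin{enumerate}
\item There is an infinite dimensional Banach space $X$ such that $W$ is a locally split quotient of every infinite dimensional subspace of $X$.
\item Either $W$ does not contain $\ell_1$, or $W$ is an $\mathcal L_1$-space.
\end{enumerate}
\end{teo}

\begin{proof}
Assume (2). If $W$ does not contain $\ell_1$, apply Theorem \ref{main} with $Z=W$. If $W$ is an $\mathcal L_1$-space, take $X=\ell_1$. Every infinite dimensional subspace $Y$ of $\ell_1$ contains a complemented copy of $\ell_1$ \cite[Proposition 2.a.2]{LT1}, so there is a surjection $Q:Y\to W$. As $W^*$ is injective, $Q^*$ has a left inverse.

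Assume (1), and suppose that $W$ contains $\ell_1$. Bounded preimages in $X$ of an $\ell_1$-basis in $W$ span a subspace isomorphic to $\ell_1$. Applying (1) to this subspace, $W^*$ is isomorphic to a complemented subspace of $\ell_\infty$. So $W^*$ is injective and $W$ is an $\mathcal L_1$-space.
\end{proof}

\section{Final Remarks}

A space as in Theorem \ref{noAP} contains neither $\ell_1$ nor a shrinking basic sequence. In particular it contains neither $c_0$ nor an infinite dimensional reflexive subspace, so the phenomenon discovered in \cite{G1} is unavoidable here. Our construction gives no upper control on the local structure of the space, even when $Z$ is uniformly convex.

\medskip

{\bf Problem.} Can a space as in Theorem \ref{noAP} have nontrivial type?

\medskip

The spaces $X_Z$ owe their properties to having many quotients, so the method says nothing about the corresponding question for quotients.

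\medskip

{\bf Problem.} Does every separable infinite dimensional Banach space have an infinite dimensional quotient whose dual has the AP?

\end{document}
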